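# The method of ascent for non-commuting operators: sharp conditions for convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kannai's method of ascent expresses $\cos\big(t\sqrt{A^2+B^2}\big)$ as a limit of differentiated spherical means of products of $\cos(tA)$ and $\cos(tB)$. Norm convergence was known only on analytic vectors and for short times. We prove norm convergence for all times, for any number of operators, on vectors with one derivative in the Besov sense. We show that this condition is sharp, and determine exactly which Sobolev regularity gives convergence in $L^p_{\rm loc}$ for each $1\le p\le\infty$. The formula can diverge at every nonzero time, and it can diverge on an eigenvector. The corresponding sine formula converges on every vector, and so does the cosine formula for harmonic oscillators.

## 1. Introduction and results

Let $A_1,\dots,A_q$ be self-adjoint operators on a complex Hilbert space $H$. Our only standing assumption is that $\bigcap_jD(A_j)$ is dense. Let $L\ge0$ be the square root of the form sum of the $A_j^2$, so that
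$$D(L)=\bigcap_jD(A_j),\qquad \|Lh\|^2=\sum_j\|A_jh\|^2 .$$
Put $\mathcal D=\bigcap_jD(A_j^2)$. Then $L^2=\sum A_j^2$ on $\mathcal D$. We say that *the sum is self-adjoint* if $\mathcal D=D(L^2)$, and *essentially self-adjoint* if $\mathcal D$ is a core for $L^2$.

For $m\ge1$ choose $k\ge1$ with $2k+1\ge qm$. Let $B_1,\dots,B_{2k+1}$ be the list $A_1/\sqrt m,\dots,A_q/\sqrt m$, repeated $m$ times and padded with zeros. With $d\omega$ the normalized measure on the sphere, set
$$M_m(t)=\int_{S^{2k}}\cos(t\omega_1B_1)\cdots\cos(t\omega_{2k+1}B_{2k+1})\,d\omega,$$
$$C_m(t)h=\frac1{(2k-1)!!}\,\partial_t\Big(\frac1t\partial_t\Big)^{k-1}\big[t^{2k-1}M_m(t)h\big]=\prod_{j=1}^k\frac{t\partial_t+2j-1}{2j-1}\,M_m(t)h .\tag{1}$$
The last expression defines $C_mh$ as an even $H$-valued tempered distribution on $\mathbb R$. By Lemma 6 it does not depend on $k$. Let $S_mh$ be its odd primitive, obtained by dropping the leftmost $\partial_t$. For $q=2$, $C_m(t)h$ is the approximant $F_m(t;A_1,A_2;h)$ of [K]. The question is whether $C_m(t)h\to\cos(tL)h$.

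### Previous results

Kannai [K] proved that the formula is exact for commuting operators. For two non-commuting operators $A,B$ with essentially self-adjoint sum, he obtained the following.

* $C_mh\to\cos(tL)h$ as tempered distributions [K, Proposition 3.1].
* Suppose $\|Wh\|\le CK^nn!$ for every word $W$ of length $n$ in $A,B$, and every $n$. Then $C_m(t)h\to\cos(tL)h$ in norm for $|t|<1/(\sqrt2K)$ [K, Theorem 3.1].

The extension to $q\ge3$ is indicated there without proof. I know of no later improvement of these convergence statements. Explicit wave kernels for several of Kannai's examples were computed in [GHK].

More is known for the heat and Schrödinger equations. The Trotter products for $e^{-tL^2}$ converge strongly [Ka, KM]. For $q=2$, those for $e^{-itL^2}$ converge in $L^2_{\rm loc}(\mathbb R;H)$ on every vector [EN].

### New results

Define
$$K(r,h)=\inf_{g\in\mathcal D}\Big(\|h-g\|+r\sum_j\|A_j^2g\|\Big),\qquad [h]_\rho=\big\|r^{-1/2}K(r,h)\big\|_{L^\rho((0,1),\,dr/r)} .$$
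Thus $[h]_\rho<\infty$ means that $h$ belongs to the real interpolation space $(H,\mathcal D)_{1/2,\rho}$.

**Theorem 1 (convergence).**

**(a)** For every $h\in H$, $S_mh$ is continuous and $\|S_m(t)h\|\le c|t|\,\|h\|$, with $c$ an absolute constant. Moreover $S_m(t)h\to L^{-1}\sin(tL)h$ locally uniformly on $\mathbb R$.

**(b)** If $[h]_1<\infty$, then $C_mh$ is continuous and $C_m(t)h\to\cos(tL)h$ locally uniformly on $\mathbb R$. This applies to every $h\in\mathcal D$. If the sum is self-adjoint, it applies to every $h\in D(L^s)$ with $s>1$.

**(c)** If $0<s<1$, $p=2/(1-s)$ and $h\in D(L^s)$, then $C_mh$ is a function and
$$\int_{\mathbb R}\|C_m(t)h-\cos(tL)h\|^p\,|t|^{1-p}\,dt\longrightarrow0 .$$

**(d)** Suppose that $D(L^4)\subset D(A_i^2A_j^2)$ for all $i,j$, with $\sum_{i,j}\|A_i^2A_j^2g\|\le M\|(1+L^4)g\|$. Then, with an absolute constant $c$,
$$\|C_m(t)h-\cos(tL)h\|\le c\,(M+1)\frac{t^4}{m}\|(1+L^4)h\|\qquad(h\in D(L^4),\ t\in\mathbb R).$$

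Part (a) implies Kannai's distributional result, without essential self-adjointness. Part (b) replaces his bounds on all words by the existence of $A^2h$ and $B^2h$, or less, and removes the restriction on $t$. For the Heisenberg sub-Laplacian, the sum is self-adjoint and the hypothesis of (d) holds. Indeed, $D(L^n)$ is then the space of functions with $n$ horizontal derivatives in $L^2$, with equivalent norms [F].

**Theorem 2 (sharpness).** For each item below there are non-negative self-adjoint operators $A_1=A$, $A_2=B$ and a vector $h$ such that every $C_mh$ is continuous on $\mathbb R$ and the stated properties hold.

**(i)** The sum is self-adjoint, and $\|C_m(t)h\|\to\infty$ locally uniformly on $\mathbb R\setminus\{0\}$.

**(ii)** For prescribed $2<p<\infty$ and $0<s<1-2/p$: the sum is self-adjoint, $h\in D(L^s)$, and $\|C_mh\|_{L^p([1/2,2];H)}\to\infty$.

**(iii)** The sum is self-adjoint, $h\in D(L)$, $[h]_\rho<\infty$ for every $\rho>1$, and $\|C_m(1)h\|\to\infty$.

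**(iv)** The sum is essentially self-adjoint, $Lh=h$, and $\|C_m(1)h\|\to\infty$.

Together these theorems give a complete classification.

**Corollary 3.** Fix $q\ge2$, $s\ge0$ and $1\le p\le\infty$. The convergence $C_mh\to\cos(tL)h$ in $L^p_{\rm loc}(\mathbb R;H)$ holds for all systems in the indicated class and all $h\in D(L^s)$ exactly in the following cases.

| Class | $1\le p\le2$ | $2<p<\infty$ | $p=\infty$ |
|---|---|---|---|
| Self-adjoint sums | $s>0$ | $s\ge1-2/p$ | $s>1$ |
| Essentially self-adjoint sums, or all form sums | $s>0$ | $s\ge1-2/p$ | no $s$ |

For the harmonic oscillator [K, Example 4.2], no regularity is needed.

**Theorem 4.** Let $H=L^2(\mathbb R^d)$, and let each $A_j$ be a real linear combination of the operators $x_l$ and $-i\partial_{x_l}$. Then $\sup_m\sup_{|t|\le t_0}\|C_m(t)\|<\infty$ for every $t_0$. Moreover $C_m(t)h\to\cos(tL)h$ locally uniformly on $\mathbb R$ for every $h\in H$.

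## 2. Inverting the transmutation formula

Let $\mathbb C_+=\{\operatorname{Re}z>0\}$, and for $z>0$ let $\gamma_z(t)=(4\pi z)^{-1/2}e^{-t^2/4z}$. As in [K], we start from the transmutation formula
$$e^{-zB^2}=\int_{\mathbb R}\gamma_z(t)\cos(tB)\,dt\qquad(B\text{ self-adjoint}).\tag{2}$$

**Lemma 5.** Let $f:\mathbb C_+\to H$ be bounded and holomorphic.

**(a)** There is a unique even tempered distribution $\mathcal Cf$ with $\langle\mathcal Cf,\gamma_z\rangle=f(z)$ for all $z>0$. It is the derivative of the continuous odd function
$$\mathcal Sf(t)=\frac{t}{4i\sqrt\pi}\int_{\operatorname{Re}w=1}e^ww^{-3/2}f\Big(\frac{t^2}{4w}\Big)dw,\qquad \mathcal Sf(0)=0.\tag{3}$$
If $f_n\to f$ boundedly and locally uniformly, then $\mathcal Sf_n\to\mathcal Sf$ locally uniformly on $\mathbb R$. Consequently, for every bounded interval $I$ and $1<p\le\infty$,
$$\|\mathcal Cf\|_{L^p(I)}\le\liminf_n\|\mathcal Cf_n\|_{L^p(I)}.\tag{4}$$

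**(b)** Suppose $\|f(z)\|\le\Omega(|z|)$, where $\Omega$ is non-decreasing and $\int_0^1\Omega(r)r^{-3/2}dr<\infty$. Then $\mathcal Cf$ is continuous, vanishes at $0$, and
$$\mathcal Cf(t)=\frac1{2i\sqrt\pi}\int_{\operatorname{Re}w=1}e^ww^{-1/2}f\Big(\frac{t^2}{4w}\Big)dw .\tag{5}$$

**(c)** Suppose $f$ is continuous on $\overline{\mathbb C_+}$. For $0<s<1$ and $p=2/(1-s)$,
$$\Big(\int_{\mathbb R}\|\mathcal Cf(t)\|^p|t|^{1-p}dt\Big)^{2/p}\le c_s\int_{\mathbb R}\|f(i\sigma)\|^2\frac{d\sigma}{|\sigma|^{1+s}} .\tag{6}$$
In particular, $\mathcal Cf$ is a function when the right side is finite.

*Proof.* (a) Suppose an even tempered distribution annihilates $e^{-vt^2}$ for all $v>0$. Differentiating in $v$ and using parity, we see that it annihilates all Hermite functions. Hence it is zero, which proves uniqueness.

For $t>0$, the substitution $w=t^2v$ and Cauchy's theorem give
$$\mathcal Sf(t)=\frac1{4i\sqrt\pi}\int_{\operatorname{Re}v=v_0}e^{vt^2}v^{-3/2}f\Big(\frac1{4v}\Big)dv\qquad\text{for any }v_0>0.\tag{7}$$
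This is an absolutely convergent Laplace inversion integral. Thus $\tau\mapsto\mathcal Sf(\sqrt\tau)$ has Laplace transform $\frac{\sqrt\pi}2v^{-3/2}f(1/4v)$, and
$$\langle(\mathcal Sf)',e^{-vt^2}\rangle=2v\int_0^\infty e^{-v\tau}\mathcal Sf(\sqrt\tau)\,d\tau=\sqrt{\pi/v}\,f(1/4v).$$
With $v=1/4z$, this is the required identity.

For each fixed $w$, we have $\sup_{0<|t|\le t_0}|t|\,\|(f_n-f)(t^2/4w)\|\to0$. Dominated convergence in (3) gives $\mathcal Sf_n\to\mathcal Sf$ locally uniformly. Hence $\mathcal Cf_n\to\mathcal Cf$ as distributions, and (4) follows by duality.

(b) For $|t|\le t_0$, the integrand in (5) is dominated by the integrable function $e|w|^{-1/2}\Omega(t_0^2/4|w|)$. So the integral is continuous in $t$ and tends to $0$ as $t\to0$. The same bound permits differentiation of (7) under the integral for $t>0$, which gives (5).

(c) Assume the right side of (6) is finite, and put $\Psi(v)=v^{(s-1)/2}f(1/4v)$. A change of variable gives
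$$\int\|\Psi(iy)\|^2dy=4^{-s}\int\|f(i\sigma)\|^2|\sigma|^{-1-s}d\sigma .$$
Since $f$ is bounded and $s>0$, the function $\Psi(v)/(1+\varepsilon v)$ lies in the Hardy space $H^2(\mathbb C_+;H)$. Its norm is at most the boundary $L^2$ norm of $\Psi$. Letting $\varepsilon\downarrow0$ shows that $\Psi\in H^2$.

By the Paley–Wiener theorem, $\Psi$ is the Laplace transform of some $\psi\in L^2(\mathbb R_+;H)$. Set
$$G(\tau)=\frac{\sqrt\pi}{\Gamma(s/2)}\int_0^\tau(\tau-r)^{s/2-1}\psi(r)\,dr .$$
Since $1/p=1/2-s/2$, the Hardy–Littlewood fractional integration inequality gives $\|G\|_p\le c_s\|\psi\|_2$. The Laplace transform of $G$ is $\sqrt{\pi/v}\,f(1/4v)$, so by uniqueness $\mathcal Cf(t)=|t|G(t^2)$. The integral on the left of (6) is therefore $\|G\|_p^p$. ∎

For $\operatorname{Re}z\ge0$ put
$$T_m(z)=\big(e^{-zA_1^2/m}\cdots e^{-zA_q^2/m}\big)^m,\qquad\Delta_m(z)=T_m(z)-e^{-zL^2}.$$
The theorem of Kato [Ka] ($q=2$) and Kato–Masuda [KM] (any $q$) states that $\Delta_m(z)\to0$ strongly for every $z>0$. Since $\|\Delta_m(z)\|\le2$, Vitali's theorem gives
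$$\Delta_m(z)h\to0\quad\text{locally uniformly on }\mathbb C_+\qquad(h\in H).\tag{8}$$

The next lemma is Kannai's integration by parts, in distributional form.

**Lemma 6.** For all $h\in H$, we have $C_mh=\mathcal C[T_mh]$ and $C_mh-\cos(tL)h=\mathcal C[\Delta_mh]$.

*Proof.* The transpose of $t\partial_t+2j-1$ maps $t^{2j-2}\gamma_z$ to $t^{2j}\gamma_z/2z$. Hence (1) gives
$$\langle C_mh,\gamma_z\rangle=\frac1{(2k-1)!!}\int_{\mathbb R}\Big(\frac{t^2}{2z}\Big)^k\gamma_z(t)M_m(t)h\,dt .$$
Now apply (2) to each factor of $T_m(z)=\prod_\nu e^{-zB_\nu^2}$ and pass to polar coordinates in $\mathbb R^{2k+1}$. Since $|S^{2k}|=2(2\pi)^k/(2k-1)!!$, we obtain the same expression for $T_m(z)h$. The second assertion follows from (2) with $B=L$. ∎

## 3. Proof of Theorem 1

**Part (a).** By Lemma 6, $S_mh=\mathcal S[T_mh]$ and $L^{-1}\sin(tL)h=\mathcal S[e^{-zL^2}h]$. Apply (3), (8) and Lemma 5(a).

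**Part (b).** We use the identity
$$E_1\cdots E_n-1=\sum_{\nu=1}^nE_1\cdots E_{\nu-1}(E_\nu-1).\tag{9}$$
For $g\in\mathcal D$ it gives $\|T_m(z)g-g\|\le|z|\sum_j\|A_j^2g\|$. The same bound holds for $e^{-zL^2}$. Thus
$$\|T_m(z)h-h\|\le2K(|z|,h),\qquad\|\Delta_m(z)h\|\le4K(|z|,h).\tag{10}$$
If $[h]_1<\infty$, Lemma 5(b) therefore applies to $\Delta_mh$, with a majorant independent of $m$. For each fixed $w$, (8) and (10) show that $\sup_{|t|\le t_0}\|\Delta_m(t^2/4w)h\|\to0$. Dominated convergence in (5) proves the convergence.

For $h\in\mathcal D$ we have $K(r,h)=O(r)$. If $\mathcal D=D(L^2)$, the closed graph theorem gives $\sum\|A_j^2g\|\le C\|(1+L^2)g\|$. Taking $g=\mathbf 1_{[0,r^{-1/2}]}(L)h$ then shows that $K(r,h)=O(r^{s/2})$ for $h\in D(L^s)$, $1<s\le2$. In both cases $[h]_1<\infty$.

**Part (c).** We first prove an exact identity, of Julia–Carathéodory type:
$$\int_{\mathbb R}\|T_m(i\sigma)h-h\|^2\,\frac{d\sigma}{\sigma^2}=2\pi\|Lh\|^2\qquad(h\in D(L),\ m\ge1).\tag{11}$$
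The function $\phi(z)=\operatorname{Re}\langle h-T_m(z)h,h\rangle$ is bounded, harmonic, and continuous up to the boundary. Since $T_m(i\sigma)$ is unitary, $\phi(i\sigma)=\frac12\|T_m(i\sigma)h-h\|^2$. Poisson's formula gives
$$\frac{\phi(x)}x=\frac1{2\pi}\int\frac{\|T_m(i\sigma)h-h\|^2}{x^2+\sigma^2}\,d\sigma\qquad(x>0).$$
Let $E_\nu=e^{-xB_\nu^2}$. By the spectral theorem, $\|(1-E_\nu)h\|=o(\sqrt x)$ as $x\downarrow0$. By (9), also $\|E_{\nu-1}\cdots E_1h-h\|=o(\sqrt x)$. Another use of (9) gives
$$\phi(x)=\sum_\nu\langle(1-E_\nu)h,h\rangle+o(x)=x\|Lh\|^2+o(x).$$
Monotone convergence now proves (11). The case of a single factor gives the same identity for $e^{-i\sigma L^2}$.

The functions $(T_m(z)h-h)/(z+\varepsilon)$ belong to $H^2(\mathbb C_+;H)$, and (11) bounds their norms. Letting $\varepsilon\downarrow0$ shows that $(T_m(z)h-h)/z\in H^2$. By (8), these functions converge pointwise, and hence weakly, to $(e^{-zL^2}h-h)/z$. They all have the same norm as their limit, so they converge strongly:
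$$\int\|\Delta_m(i\sigma)h\|^2\sigma^{-2}d\sigma\to0\qquad(h\in D(L)).\tag{12}$$
A similar passage from weak to strong boundary convergence, without the singular weight, is used in [C, EN].

For $h\in H$ put $Y_m(r)=\int_{-r}^r\|\Delta_m(i\sigma)h\|^2d\sigma$. By (12) and density, $Y_m(r)\to0$ for each $r$. Let $\mu_h$ be the spectral measure of $L$ at $h$, and split $h$ at the spectral value $r^{-1/2}$. Using (11) on the lower part and $\|\Delta_m\|\le2$ on the upper part, we get
$$Y_m(r)\le Cr\int\min(1,r\lambda^2)\,d\mu_h(\lambda).$$
The integral of this majorant against $r^{-2-s}dr$ is $C\|L^sh\|^2/(s(1-s))$. So for $h\in D(L^s)$, dominated convergence gives
$$\int\|\Delta_m(i\sigma)h\|^2\frac{d\sigma}{|\sigma|^{1+s}}=(1+s)\int_0^\infty Y_m(r)\frac{dr}{r^{2+s}}\to0 .$$
Lemmas 5(c) and 6 finish the proof.

**Part (d).** Let $g\in D(L^4)$ and $\operatorname{Re}\zeta\ge0$. In (9) for $T_1(\zeta)$, replace $(e^{-\zeta A_j^2}-1)g$ by $-\zeta A_j^2g$. The error is at most $|\zeta|^2\|A_j^4g\|$. Then replace the preceding factors by $1$, with error at most $|\zeta|^2\sum_{i<j}\|A_i^2A_j^2g\|$. Comparing with the Taylor expansion of $e^{-\zeta L^2}g$ gives
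$$\|\Delta_1(\zeta)g\|\le(M+1)|\zeta|^2\|(1+L^4)g\|.$$
With $\zeta=z/m$ we have $\Delta_m(z)=\sum_{j<m}T_1(\zeta)^{m-1-j}\Delta_1(\zeta)e^{-j\zeta L^2}$. Hence
$$\|\Delta_m(z)h\|\le(M+1)|z|^2m^{-1}\|(1+L^4)h\|.$$
Insert this in (5). ∎

The rate in (d) is optimal. For two matrices, $\Delta_m(z)=\frac{z^2}{2m}[A^2,B^2]+O(|z|^3/m)$ near $0$. So (5) gives $C_m(t)-\cos(tL)=\frac{t^4}{24m}[A^2,B^2]+O(t^6/m)$ for small $t$.

## 4. Proof of Theorem 2

We first construct a short product of semigroups whose transform $\mathcal C$ is large. We then realize this product as a matrix entry of $T_m$ for a pair of bounded operators. Finally we take a direct sum over $m$.

Throughout, $I=[1/2,2]$. Note that $\mathcal C[e^{-z\lambda}](t)=\cos(t\sqrt\lambda)$ for $\lambda\ge0$.

### Step 1. A bounded function with a large transform

Put $\chi(\zeta)=(1-e^{-\zeta})^2/\zeta$ and $a(\zeta)=(1-e^{-\zeta})^2\chi(\zeta)$. These are Laplace transforms of bounded functions supported in $[0,2]$ and $[0,4]$ respectively. Write $a(\zeta)=\int_0^4e^{-\zeta\eta}\hat a(\eta)\,d\eta$. Both $\chi(i\sigma)$ and $a(i\sigma)$ are $O(\min(|\sigma|,|\sigma|^{-1}))$.

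For $R\ge1$ set
$$\psi_R(z)=R^{-1/2}\int_R^{2R}e^{-z\lambda^2-i\lambda}d\lambda,\qquad\theta_R(z)=a(Rz)\psi_R(z).$$
Then $\sup_{R,\sigma}|\psi_R(i\sigma)|<\infty$, by van der Corput's lemma. Indeed, if $|\sigma|\le1/(8R)$, the phase $\sigma\lambda^2+\lambda$ has monotone derivative at least $1/2$. Otherwise its second derivative has modulus at least $1/(4R)$.

On the other hand,
$$R^{-1/2}\,\mathcal C\theta_R(t)=\int_1^2\!\!\int_0^4\cos\big(t\sqrt{R^2\xi^2+R\eta}\,\big)\,e^{-iR\xi}\,\hat a(\eta)\,d\eta\,d\xi .\tag{13}$$
The square root equals $R\xi+\eta/(2\xi)+O(1/R)$. Writing the cosine as a sum of exponentials and using the Riemann–Lebesgue lemma, we obtain
$$R^{-1/2}\,\mathcal C\theta_R(1)\longrightarrow\kappa:=\frac12\int_1^2a\Big(\frac{-i}{2\xi}\Big)d\xi\qquad(R\to\infty).\tag{14}$$
Here $\kappa\ne0$, because $\operatorname{Im}a(-iy)=16y^{-1}\sin^4(y/2)\cos(2y)>0$ for $\frac14\le y\le\frac12$.

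The $t$-derivative of (13) is $O(R)$. So there is $c>0$ such that, for large $R$,
$$|\mathcal C\theta_R(t)|\ge cR^{1/2}\qquad\text{when }|t-1|\le c/R.\tag{15}$$

### Step 2. Factorization into semigroups

The following Hankel factorization adapts an idea of Peller [P]; see also [H].

**Lemma 7.** Let $0<\alpha<\beta$, let $\varphi$ be a bounded measurable matrix function supported in $[\alpha,\beta]$, and let $\Phi(z)=\int\varphi(\lambda)e^{-z\lambda}d\lambda$. Then
$$\Phi(z)=X''e^{-zQ'}X'e^{-zQ}X,$$
where $Q,Q'$ are bounded non-negative operators on separable Hilbert spaces, $X$ and $X''$ are contractions, and $\|X'\|\le\sqrt{\beta/\alpha}\,\sup_\sigma\|\Phi(i\sigma)\|$.

*Proof.* Let $Q$ and $Q'$ be multiplication by the variable on vector-valued $L^2(0,\alpha)$ and $L^2(0,\beta)$. Let $Xv$ be the constant function $\alpha^{-1/2}v$, and put
$$X'g(x)=\sqrt{\beta/\alpha}\int_0^\alpha\varphi(x+y)g(y)\,dy,\qquad X''g=\beta^{-1/2}\int_0^\beta g .$$
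The identity holds because $[y,y+\beta]\supset[\alpha,\beta]$ for $0\le y\le\alpha$. The bound on $X'$ follows from Plancherel's theorem. ∎

Let $N$ be large and put $b=2^{2N+1}$. For the rest of this section, $k$ ranges over $N+1,\dots,2N$. Define a row, a column and a diagonal matrix by
$$\mathsf{Row}(z)=\big(e^{-bz}\chi(2^kz)\big)_k,\qquad\mathsf{Col}(z)=\big(e^{-bz}a(2^kz)\big)_k,\qquad\mathsf{Diag}(z)=\operatorname{diag}\big(e^{bz}\psi_{2^k}(z)\big)_k .$$
The row and the column are Laplace transforms of functions supported in $[b,3b]$. They are bounded on $i\mathbb R$ independently of $N$, since $\sum_k\min(2^k|\sigma|,2^{-k}|\sigma|^{-1})^2\le C$. Since $b\le4^k/2$, the $k$-th diagonal entry is the Laplace transform of a function supported in $[4^k/2,4^{k+1}]$.

Apply Lemma 7 to the row, to the column, and to each diagonal entry, taking a direct sum in the last case. All three matrices then have factorizations as in Lemma 7, with $\|X\|,\|X'\|,\|X''\|$ bounded independently of $N$.

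We now choose an exponent $p$, an operator $Q_0$, a vector $u$ and a function $f$ such that
$$\|\mathcal Cf\|_{L^p(I)}\to\infty\qquad(N\to\infty).\tag{16}$$

*Case (i).* Take $p=2$, $u=N^{-1/4}\in\mathbb C$, a scalar $Q_0>0$, and
$$f=\mathsf{Diag}\cdot\mathsf{Col}\cdot(1-e^{-zQ_0})^2u .$$
As $Q_0\to\infty$, $f$ tends boundedly and locally uniformly to $N^{-1/4}(\theta_{2^k})_k$. By (4) and (15), we can choose $Q_0$ so that $\|\mathcal Cf\|_{L^2(I)}\ge cN^{1/4}$.

In the other cases take $Q_0=\operatorname{diag}(2^k)$ on $\mathbb C^N$ and
$$f=\mathsf{Row}\cdot\mathsf{Diag}\cdot(1-e^{-zQ_0})^2u=\sum_ku_k\theta_{2^k}.$$

*Case (ii).* Use the given $p$, and fix $\beta$ with $s/2<\beta<1/2-1/p$. Put $R=2^{2N}$, $u_{2N}=R^{-\beta}$, and $u_k=0$ otherwise. By (15), $\|\mathcal Cf\|_{L^p(I)}\ge cR^{1/2-1/p-\beta}$.

*Cases (iii) and (iv).* Take $p=\infty$ and $u_k=2^{-k/2}N^{-1}\log N$. By (14), $|\mathcal Cf(1)|\sim|\kappa|\log N$.

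In every case
$$f(z)=X_4e^{-zQ_4}X_3e^{-zQ_3}X_2e^{-zQ_2}X_1e^{-zQ_1}X_0(1-e^{-zQ_0})^2u,$$
with $\|X_j\|\le C$ independently of $N$. Embed all the spaces involved in their orthogonal sum $\mathcal K$, and extend the $X_j$ and $Q_j$ by zero.

Each $X_j$ is a linear combination of four unitaries, with coefficients of modulus at most $\|X_j\|$. By the triangle inequality, we can replace every $X_j$ by a unitary and lose only a constant factor in (16). Move these unitaries to the left by conjugating $Q_1,\dots,Q_4$, and discard their product. We may thus assume that (16) holds with
$$f(z)=e^{-zQ_4}e^{-zQ_3}e^{-zQ_2}e^{-zQ_1}(1-e^{-zQ_0})^2u,\tag{17}$$
where the $Q_j$ are bounded and non-negative on $\mathcal K$.

### Step 3. Realization by two operators

Fix $m\ge3$. We work on the sum of copies of $\mathcal K$ indexed by the *sites* $-1,0,1,\dots,2m$. Put $W_j=0$ for $2\le j\le2m-4$, and $W_{2m-4+i}=Q_i$ for $1\le i\le4$. Let $\Lambda\ge\max_j\|W_j\|$ be positive.

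Define the following non-negative operators, each vanishing outside the indicated sites:
$$P_1=\begin{pmatrix}1&-2^{-1/2}&0\\-2^{-1/2}&1&-2^{-1/2}\\0&-2^{-1/2}&1\end{pmatrix}\otimes Q_0\quad\text{on sites }-1,0,1,$$
$$P_j=\frac15\begin{pmatrix}1&2\\2&4\end{pmatrix}\otimes W_j+\frac\Lambda5\begin{pmatrix}4&-2\\-2&1\end{pmatrix}\otimes1\quad\text{on sites }j-1,j\quad(2\le j\le2m),$$
and $P_{2m+1}=\Lambda$ on site $2m$. Define $A,B\ge0$ by
$$A^2=m\sum_{j\text{ even}}P_j,\qquad B^2=m\sum_{j\text{ odd}}P_j .$$
Within each sum, the terms act on disjoint sites. Let $x$ be the vector $u$ placed at site $-1$. Then
$$Ax=0,\qquad\|Lx\|^2=\|Bx\|^2=m\langle Q_0u,u\rangle.\tag{18}$$
This construction has three properties.

**The $m$-th approximant is large.** The scalar matrix in $P_1$ has eigenvalues $0,1,2$, with eigenvectors $(1,\sqrt2,1)$, $(1,0,-1)$, $(1,-\sqrt2,1)$. So the entry of $e^{-zP_1}$ from site $-1$ to site $1$ is $\frac14(1-e^{-zQ_0})^2$. For $2\le j\le2m$, the entry of $e^{-zP_j}$ from site $j-1$ to site $j$ is $\frac25(e^{-zW_j}-e^{-z\Lambda})$.

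After $j$ factors of $T_m(z)$ have acted on $x$, the result is supported on sites $\le j$. Hence the component of $T_m(z)x$ at site $2m$ is exactly
$$\tfrac14\big(\tfrac25\big)^{2m-1}(e^{-zW_{2m}}-e^{-z\Lambda})\cdots(e^{-zW_2}-e^{-z\Lambda})(1-e^{-zQ_0})^2u.\tag{19}$$
As $\Lambda\to\infty$, this tends boundedly and locally uniformly to $\frac14(\frac25)^{2m-1}f(z)$, with $f$ as in (17). By (4) and (16), we can choose $\Lambda=\Lambda(m,N)$ so that
$$\big\|(C_mx)_{2m}\big\|_{L^p(I)}\to\infty\qquad(N\to\infty,\ m\text{ fixed}).\tag{20}$$

**A uniform relative bound holds.** We claim that for every vector $g$,
$$\|A^2g\|\le15\,\|(A^2+B^2)g\|.\tag{21}$$
Let $y=\sum_jP_jg$. Only $P_1$ meets the sites $-1$ and $0$, and its range is orthogonal to $(1,\sqrt2,1)\otimes\mathcal K$. So the components of $P_1g$ are $y_{-1}$, $y_0$ and $-y_{-1}-\sqrt2y_0$. Therefore $\|P_1g\|\le2\|y\|$.

Let $P'=\sum_{j\ge2}P_j$, and let $g'$ be the part of $g$ on sites $\ge1$. With $g_{2m+1}=0$,
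$$\langle P'g,g'\rangle\ge\frac\Lambda5\sum_{j=1}^{2m}\|2g_j-g_{j+1}\|^2\ge\frac\Lambda5\|g'\|^2 .$$
Thus $m^{-1}\|A^2g\|\le\Lambda\|g'\|\le5\|P'g\|\le15\|y\|$, which is (21).

**Earlier approximants are small.** We use a general observation. Suppose two self-adjoint operators each have at most $n$ spectral values, and $h$ is within $\varepsilon$ of the kernel of each. Inserting spectral decompositions in (9) writes $T_\ell(z)h-h$ as a sum of at most $4\ell n^{2\ell}$ terms $e^{-z\lambda}y$, with $\lambda\ge0$ and $\|y\|\le\varepsilon$. Therefore
$$\sup_t\|C_\ell(t)h\|\le\|h\|+4\ell n^{2\ell}\varepsilon.\tag{22}$$

For $\ell\le m-2$, the support property shows that $T_\ell(z)x$ is unchanged if all the $W_j$ are replaced by $0$. After this replacement, (22) applies with $\varepsilon=\|u\|$. In case (i) we have $n\le4$ and $\|u\|\to0$. In the other cases $n\le N+3$, and $\|u\|$ decays exponentially in $N$. Hence
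$$\max_{\ell\le m-2}\ \sup_t\|C_\ell(t)x\|\to0\qquad(N\to\infty).\tag{23}$$

### Step 4. The four families of blocks

Keep $m$ fixed and let $N\to\infty$. Replacing $(A,B)$ by $(\delta A,\delta B)$ replaces $C_\ell(t)$ by $C_\ell(\delta t)$, and preserves (21) and (23). In each case we now define a vector $h^{(m)}$ such that $\|h^{(m)}\|\to0$ and (23) holds with $h^{(m)}$ in place of $x$.

*Case (i).* Take the direct integral of the pairs $(\delta A,\delta B)$ over $\delta\in[1/(2m),2m]$, with measure $d\delta/\delta$. Let $h^{(m)}$ be the constant function $x$. For $1/m\le|t|\le m$, (20) gives
$$\|C_m(t)h^{(m)}\|^2\ge\int_I\|C_m(\tau)x\|^2\frac{d\tau}\tau\to\infty .$$

*Case (ii).* Take $h^{(m)}=x$. By (18),
$$\|L^sx\|\le\|Lx\|^s\|x\|^{1-s}=m^{s/2}R^{s/2-\beta}\to0,$$
while $\|C_mx\|_{L^p(I)}\to\infty$.

*Case (iii).* Take $h^{(m)}=x$. By (20), we can rescale by some $\delta\in I$, depending on $N$, so that $\|(C_m(1)x)_{2m}\|\to\infty$. By (18), $\|Lx\|^2=O(N^{-1}\log^2N)\to0$.

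The $k$-th coordinate vector $x_k$ of $x$ satisfies $A^2x_k=0$ and $\|B^2x_k\|\le8m2^k|u_k|$. By subadditivity of $K(r,\cdot)$,
$$r^{-1/2}K(r,x)\le8m\,\frac{\log N}N\sum_k\min\big((2^kr)^{1/2},(2^kr)^{-1/2}\big).$$
The sum is bounded by an absolute constant, and its integral against $dr/r$ is at most $4N$. Hence $[x]_\rho\le Cm\,N^{1/\rho-1}\log N$. This tends to $0$ uniformly for $\rho\ge1+1/m$.

*Case (iv).* Start from the block of case (iii). Adjoin an orthogonal unit vector $e$ with $Ae=Be=0$, and put
$$h^{(m)}=N^{-1/4}e+x,\qquad v=h^{(m)}-B^2h^{(m)}.$$
For large $N$, we have $\langle h^{(m)},v\rangle=\|h^{(m)}\|^2-\|Bx\|^2>0$. Add to $A^2$ the non-negative rank-one operator
$$g\mapsto\frac{\langle g,v\rangle}{\langle h^{(m)},v\rangle}\,v .$$
The new pair satisfies $A^2h^{(m)}=v$, so $(A^2+B^2)h^{(m)}=h^{(m)}$.

The vector $v$ lies in the span of $e$ and the sites $-1,0$, where the old $A$ vanishes. So the support property is unchanged, and the component of $T_m(z)h^{(m)}$ at site $2m$ is the same as in case (iii). Therefore $\|C_m(1)h^{(m)}\|\to\infty$.

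The component of $v$ at site $0$ shows that $\|v\|\ge c\|Q_0u\|\ge c2^N/N$. The distances from $h^{(m)}$ to $\ker A$ and $\ker B$ are at most $\|h^{(m)}\|^2/\|v\|$ and $\|x\|$ respectively. Both decay exponentially in $N$. When the $W_j$ are replaced by $0$, the new $A$ has at most three spectral values. So (22) again gives (23) for $h^{(m)}$.

### Step 5. The direct sum

For each $m\ge3$, choose $N$ so large that the quantities shown above to tend to $0$ are at most $2^{-m}$, and the quantity shown to tend to $\infty$ is at least $m$. Let $A$, $B$ and $h$ be the direct sums of the resulting bounded blocks and of the vectors $h^{(m)}$.

The form sum $L^2$ is the direct sum of the block sums. Finitely supported sequences form a core for it and lie in $\mathcal D$, so the sum is essentially self-adjoint. In cases (i)–(iii), (21) gives $D(L^2)=\mathcal D$. The stated regularity of $h$ in (ii) and (iii) follows by summation. In case (iv), $L^2h=h$, and hence $Lh=h$.

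Fix $\ell$. Each $C_\ell h^{(m)}$ is continuous by Theorem 1(b), and is bounded by $2^{-m}$ when $m\ge\ell+2$. So $C_\ell h=\sum_mC_\ell h^{(m)}$ is continuous. Finally, orthogonality of the blocks gives $\|C_m(t)h\|\ge\|C_m(t)h^{(m)}\|$. This proves all four divergence statements. ∎

**Proof of Corollary 3.** Sufficiency follows from Theorem 1(b,c), the nesting of the spaces $D(L^s)$, and Hölder's inequality on bounded intervals. Necessity follows from Theorem 2, with $A_3=\dots=A_q=0$. ∎

## 5. Proof of Theorem 4

We bound all derivatives of the Weyl symbol of $C_m(t)$, uniformly in $m$. Let $y=(y_1,\dots,y_q)$ be the Weyl symbols of the $A_j$. They are real linear functions on phase space. We have $[A_i,A_j]=ic_{ij}$ with $c_{ij}$ real.

**The symbol of $T_m(z)$.** For $z>0$, write $e^{-zB_\nu^2}=\mathbb E\,e^{i\sqrt{2z}\,g_\nu B_\nu}$ with independent standard Gaussians $g_1,\dots,g_{qm}$. By the Weyl relations, the ordered product of these unitaries has symbol
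$$\exp\Big(i\sqrt{2z}\,v^Tg+\frac{iz}2g^TGg\Big),\qquad v=m^{-1/2}(y,\dots,y).$$
Here $G$ is a real symmetric $qm\times qm$ matrix with zero diagonal, whose other entries have the form $-c_{ij}/m$. Its eigenvalues $\mu_\nu$ therefore satisfy $\sum\mu_\nu=0$ and $\sum\mu_\nu^2\le C$, uniformly in $m$. Taking the expectation shows that $T_m(z)$ has symbol
$$a_m(z,y)=\prod_\nu(1-iz\mu_\nu)^{-1/2}\,\exp\big(-z\,v^T(1-izG)^{-1}v\big).$$
This extends to $z\in\mathbb C_+$ by analyticity. The exponential has modulus at most $1$ there, since $\operatorname{Re}(z^{-1}-i\mu_\nu)^{-1}>0$.

Since $|v|=|y|$, the bounds on the $\mu_\nu$ give a $z_0>0$, independent of $m$, such that
$$a_m(z,y)=d_m(z)\exp\big(-z|y|^2+z^2y^TE_m(z)y\big)\qquad(|z|\le z_0).$$
Here the scalar $d_m$ and the matrix $E_m$ are holomorphic and bounded uniformly in $m$. Fix $t_0$. For each multi-index $\alpha$, differentiation gives
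$$\partial_y^\alpha a_m=e^{-z|y|^2}b_\alpha(z,y),\qquad|b_\alpha|\le C_\alpha\quad\text{if }|z|\le z_0\text{ and }|z||y|\le t_0,\tag{24}$$
with $b_\alpha$ holomorphic in $z$ and $C_\alpha$ independent of $m$.

**The symbol of $C_m(t)$.** Let $0<|t|\le t_0$. Apply (5) to $T_mh-h$ for a Schwartz function $h$, and pair with another Schwartz function. On the curve $z=t^2/4w$, $\operatorname{Re}w=1$, we have $|a_m-1|\le C_{m,t}|z|(1+|y|^2)$, so Fubini's theorem applies. The symbol of $C_m(t)-1$ is thus given by (5) with $f=a_m-1$.

Let $r\ge r_0:=\max(1,t_0^2/(2z_0))$. Let $\Gamma_r$ be the Hankel contour consisting of the circle $|w|=r$ and both sides of $(-\infty,-r]$. The function $a_m(t^2/4w,y)-1$ is holomorphic for $\operatorname{Re}w>0$ and for $|w|>r_0/2$, and is $O(1/|w|)$ at infinity. We may therefore deform the line of integration to $\Gamma_r$. Since $\int_{\Gamma_r}e^ww^{-1/2}dw=2i\sqrt\pi$, the $\alpha$-th $y$-derivative of the symbol of $C_m(t)$ is
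$$\frac1{2i\sqrt\pi}\int_{\Gamma_r}e^{w-\lambda^2/w}\,w^{-1/2}\,b_\alpha\Big(\frac{t^2}{4w},y\Big)dw,\qquad\lambda=\frac{|t||y|}2 .\tag{25}$$

Now choose $r=\max(r_0,\lambda)$. By (24), the amplitude $b_\alpha$ is bounded on $|w|\ge r/2$. By Cauchy's estimate, its angular derivative is bounded on $|w|=r$. We estimate the parts of the contour separately.

* On the rays $w=-x$, $x\ge r$, the exponential is at most $e^{r-x}$. They contribute $O(1)$.
* If $r=r_0$, the circle contributes $O(1)$, because $|w-\lambda^2/w|\le2r_0$ on it.
* If $r=\lambda$, the circle contributes a constant times $r^{1/2}\int_{-\pi}^{\pi}e^{2ir\sin\vartheta}e^{i\vartheta/2}b_\alpha\,d\vartheta$. This is $O(1)$ by van der Corput's lemma, because the critical points of $\sin\vartheta$ are non-degenerate.

Thus (25) is bounded uniformly in $m$, $y$ and $|t|\le t_0$. The Calderón–Vaillancourt theorem [CV] bounds the $L^2$ operator norm by the suprema of finitely many derivatives of the symbol. This gives the uniform bound on $C_m(t)$ on Schwartz functions. By density, $C_mh$ is continuous and satisfies the same bound for every $h\in H$. Theorem 1(b) gives convergence on Schwartz functions, and the uniform bound extends it to all of $H$. ∎
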